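\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}

\newcommand{\restrict}{\mathord{\upharpoonright}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\lex}{<_{\mathrm{lex}}}
\newcommand{\lexeq}{\leq_{\mathrm{lex}}}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\title{Unbalanced partition relations at double successor cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in $\ZFC$ that $\omega_2\not\rightarrow(\omega_2,\omega_1+\omega)^2$, and more generally that $\kappa^+\not\rightarrow(\kappa^+,\kappa+\omega)^2$ for every successor cardinal $\kappa=\mu^+$.
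So Todorcevic's consistency result for $\omega_1\rightarrow(\omega_1,\alpha)^2$ has no analogue at any double successor, which answers a question of Raghavan and Todorcevic.
The same construction gives $\kappa^+\not\rightarrow(\kappa^+,(\kappa+2)_\mu)^2$.
Hence at these cardinals the ordinal $\kappa+1$ in the unbalanced Erd\H{o}s--Rado theorem for $\mu$ colors is optimal, whatever the value of $2^\kappa$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
This paper is about colorings of pairs in which one color is asked for a homogeneous set of full size, and the other colors are asked for homogeneous sets of a given order type.
Background on the subject can be found in \cite{EHMR} and \cite{HL}.

\begin{Def}\label{def:arrow}
Let $\lambda$ and $\mu$ be cardinals, and let $\alpha$ and $\beta$ be ordinals.
For $K\subset[\lambda]^2$, a set $H\subset\lambda$ is \emph{$K$-homogeneous} if $[H]^2\subset K$.
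The symbol $\lambda\rightarrow(\beta,(\alpha)_\mu)^2$ asserts that whenever $[\lambda]^2=J\cup\bigcup_{i<\mu}K_i$, \emph{either}
\begin{itemize}
\item some $J$-homogeneous set has order type $\beta$,
\end{itemize}
\emph{or}
\begin{itemize}
\item for some $i<\mu$, some $K_i$-homogeneous set has order type $\alpha$.
\end{itemize}
When $\mu=1$ we write $\lambda\rightarrow(\beta,\alpha)^2$.
\end{Def}

The unbalanced Erd\H{o}s--Rado theorem (\cite{ER}; see also \cite{HL}) says that if $\kappa$ is infinite and $\kappa^{<\kappa}=\kappa$, then
\begin{equation}\label{eq:ER}
\kappa^+\rightarrow(\kappa^+,(\kappa+1)_\mu)^2\quad\text{for every }\mu<\kappa.
\end{equation}
In 1960 Hajnal~\cite{Haj} showed that if $\kappa$ is regular and $2^\kappa=\kappa^+$, then $\kappa+1$ cannot be raised to $\kappa+2$, even for $\mu=1$.
When $\kappa=\omega$ some hypothesis is needed for this.
Todorcevic~\cite{T83} proved the consistency of
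\begin{equation}\label{eq:T}
\omega_1\rightarrow(\omega_1,\alpha)^2\quad\text{for every }\alpha<\omega_1,
\end{equation}
and \eqref{eq:T} is a consequence of $\PFA$ (see \cite{T89}).
Raghavan and Todorcevic asked whether this theorem can be lifted to larger cardinals (Questions 6 and 23 in the arXiv version of \cite{RT}).

\begin{Question}\label{q:main}
Is there a model in which $\omega_2\rightarrow(\omega_2,\alpha)^2$ holds for every $\alpha<\omega_2$?
For which $\kappa$ can $\kappa^+\rightarrow(\kappa^+,\alpha)^2$ hold for every $\alpha<\kappa^+$?
\end{Question}

Several obstacles to a positive answer are known.
If $\kappa^{<\kappa}>\kappa$, then a Sierpi\'nski coloring is a counterexample, so the problem is to understand the case $\kappa^{<\kappa}=\kappa$.
Todorcevic~\cite{T89} derived $\omega_1\not\rightarrow(\omega_1,\omega+2)^2$ from $\bb=\omega_1$.
Chen, Garti, and Weinert~\cite{CGW} weakened Hajnal's hypothesis to the stick principle.
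Raghavan and Todorcevic~\cite{RT} derived $\kappa^+\not\rightarrow(\kappa^+,\kappa+2)^2$ from a $\kappa^+$-Suslin tree.
At $\omega_2$, both the stick principle and the existence of a Suslin tree can fail in the presence of $\CH$, the latter by Laver and Shelah~\cite{LS}.
It is pointed out in \cite{RT} that one might therefore try to collapse a large cardinal to $\omega_2$ and then destroy the counterexamples one at a time.

There is also evidence on the positive side.
Foreman and Hajnal~\cite{FH} proved that if $\CH$ holds and there is an $\aleph_1$-dense ideal on $\omega_1$, then
\begin{equation}\label{eq:FH}
\omega_2\rightarrow(\beta,\omega_1^2+1)^2\quad\text{for every }\beta<\omega_2.
\end{equation}
By a theorem of Woodin, their hypotheses are consistent relative to large cardinals.

We show that the first part of Question \ref{q:main} has a negative answer, and that the relation already fails at the first limit ordinal above $\omega_1$:
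\[
\omega_2\not\rightarrow(\omega_2,\omega_1+\omega)^2
\]
is a theorem of $\ZFC$.
In view of \eqref{eq:FH}, the first goal $\omega_2$ cannot be replaced here by any smaller ordinal.
More generally, Theorem \ref{thm:main} says that for every infinite cardinal $\mu$, regular or singular, the cardinal $\kappa=\mu^+$ satisfies
\[
\kappa^+\not\rightarrow(\kappa^+,\kappa+\omega)^2
\qquad\text{and}\qquad
\kappa^+\not\rightarrow(\kappa^+,(\kappa+2)_\mu)^2.
\]
The first relation reduces the second part of Question \ref{q:main} to weakly inaccessible $\kappa$.
The second shows that for successor $\kappa$ the ordinal $\kappa+1$ in \eqref{eq:ER} is exactly right, with no assumption on $2^\kappa$.
We do not decide the two-color relations $\kappa^+\rightarrow(\kappa^+,\kappa+n)^2$ for $2\leq n<\omega$.

Here is the idea of the proof when $2^\mu=\kappa$.
Attach distinct functions $f_\alpha:\kappa\rightarrow\kappa$ to the ordinals $\alpha<\kappa^+$.
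We join $\alpha$ to $\beta>\alpha$ when $f_\beta$ branches off to the left of $f_\alpha$, and $\alpha$ correctly guesses a long initial segment of $f_\beta$.
Only one guess is allowed for each branching level.
Along a homogeneous set of order type $\kappa$ the functions $f_\alpha$ converge and the guesses become arbitrarily long.
So the points lying above it must branch off from the limit at different levels.
These levels decrease, and hence there are only finitely many such points.
It remains to interpret the word ``long'' so that every set of size $\kappa^+$ contains an edge.
We do this in two ways, one when the bounding number $\bb_\kappa$ equals $\kappa^+$ and one when it is larger.

Several ingredients come from earlier work.
The guesses are supplied by the diagonalization behind Sierpi\'nski's onto mapping principle (\cite{Sie}; see \cite{KRS} for a modern account), and they are indexed by Todorcevic's function $\rho_1$ (\cite{T87}, \cite{walks}).
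Letting the lower point predict a value of the function attached to the upper point, and then studying the limit of a homogeneous set, is a feature of the Suslin tree coloring in \cite{RT}.
The case $\bb_\kappa=\kappa^+$ builds on Todorcevic's construction from $\bb=\omega_1$ in \cite{T89}.
The case $\bb_\kappa>\kappa^+$ diagonalizes, one level at a time, against the traces of all small subsets of $\kappa^+$, in the manner of Prikry~\cite{Pri} and Rebholz~\cite{Reb}.

Section \ref{sec:tools} collects three preliminary lemmas.
Section \ref{sec:graph} defines the graphs and bounds their homogeneous sets.
Section \ref{sec:bounding} treats the two cases and proves the main theorem.

\section{Notation}\label{sec:notation}
The symbol $\subset$ allows equality.
Throughout, $\kappa$ is an infinite cardinal, and a subset of $\kappa^+$ is called \emph{large} if it has size $\kappa^+$.
So whenever a large set is divided into at most $\kappa$ pieces, one of the pieces is large.
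For a function $\ell$ on pairs of ordinals and $\alpha<\beta$, we write $\ell(\alpha,\beta)$ for $\ell(\{\alpha,\beta\})$.

Let $A$ be a nonempty set of ordinals with no largest element.
A statement holds for \emph{almost all} $\alpha\in A$ if it holds on a nonempty final segment of $A$.
If $\cf(\sup A)=\kappa$, then fewer than $\kappa$ statements of this kind hold simultaneously for almost all $\alpha\in A$.
A function $\varphi:A\rightarrow\kappa$ \emph{tends to $\kappa$ along $A$} if for each $\xi<\kappa$, we have $\varphi(\alpha)>\xi$ for almost all $\alpha\in A$.

The set of functions from $\xi$ to $\kappa$ is ${}^{\xi}\kappa$, and ${}^{<\theta}\kappa=\bigcup_{\xi<\theta}{}^{\xi}\kappa$.
For distinct $f,g\in{}^{\xi}\kappa$, $\Delta(f,g)$ is the first place where they differ.
We write $f\lex g$ if $f$ is smaller than $g$ at that place.

\begin{Def}\label{def:b}
Let $\kappa$ be regular.
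For $f,g\in{}^{\kappa}\kappa$, write $f<^*g$ if $f(\xi)<g(\xi)$ for almost all $\xi<\kappa$.
The \emph{bounding number} $\bb_\kappa$ is the least size of a subset of ${}^{\kappa}\kappa$ with no upper bound under $<^*$.
\end{Def}

The usual diagonal argument gives $\bb_\kappa\geq\kappa^+$.

\begin{Def}\label{def:log}
As in \cite{RT}, $\log_\kappa(\kappa^+)$ is the least cardinal $\theta$ with $\kappa^\theta>\kappa$.
\end{Def}

This cardinal $\theta$ is infinite and regular, $\theta\leq\cf(\kappa)$, and $|{}^{<\theta}\kappa|=\kappa$.
If $\kappa=\mu^+$, then $\theta=\kappa$ holds exactly when $2^\mu=\kappa$.

\section{Lexicographic orders and walks}\label{sec:tools}
Let $\theta=\log_\kappa(\kappa^+)$, and let $\langle f_\alpha:\alpha<\kappa^+\rangle$ be any sequence of pairwise distinct members of ${}^{\theta}\kappa$.

\begin{Def}\label{def:L}
Write $\Delta(\alpha,\beta)$ for $\Delta(f_\alpha,f_\beta)$, and put
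\[
L=\bigl\{\{\alpha,\beta\}:\alpha<\beta<\kappa^+\text{ and }f_\beta\lex f_\alpha\bigr\}.
\]
For $X\subset\kappa^+$ and $s\in{}^{<\theta}\kappa$, put $X[s]=\{\alpha\in X:s\subset f_\alpha\}$.
\end{Def}

Thus $L$ is one of the two colors of a Sierpi\'nski coloring.
All our graphs will be subsets of $L$.
The first lemma is a standard fact about its homogeneous sets.

\begin{Lemma}\label{lem:converge}
Let $\nu$ be an infinite regular cardinal and let $A$ be an $L$-homogeneous set of order type $\nu$.
If $\xi\leq\theta$ and $\xi<\nu$, then $\alpha\mapsto f_\alpha\restrict\xi$ is constant on a nonempty final segment of $A$.
Consequently:
\begin{enumerate}
\item no $L$-homogeneous set has order type $\theta^+$;
\item if $\otp(A)=\theta$, then there is $f_A\in{}^{\theta}\kappa$ such that for each $\xi<\theta$, we have $f_\alpha\restrict\xi=f_A\restrict\xi$ for almost all $\alpha\in A$.
\end{enumerate}
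\end{Lemma}

\begin{proof}
Use induction on $\xi$.
On a final segment where $f_\alpha\restrict\xi$ is constant, the ordinals $f_\alpha(\xi)$ are non-increasing in $\alpha$.
So they are constant from the point where they reach their minimum.
At limit stages use the regularity of $\nu$.
For (1), take $\nu=\theta^+$ and $\xi=\theta$, and recall that the $f_\alpha$ are distinct.
For (2), let $f_A$ be the union of the eventual values.
\end{proof}

The next lemma finds, inside any large set, many large sets that branch off at different levels to the left of one more large set.

\begin{Lemma}\label{lem:comb}
Let $X$ be large and let $\nu<\theta$ be a nonzero cardinal.
There are a set $D\subset\theta$ of size $\nu$, a large $Z\subset X$, and large sets $X_d\subset X$ for $d\in D$, such that for all $d\in D$, $\alpha\in Z$, and $\beta\in X_d$,
\[
f_\beta\lex f_\alpha\quad\text{and}\quad\Delta(\alpha,\beta)=d.
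\]
\end{Lemma}

\begin{proof}
Remove from $X$ all those sets $X[s]$ that are not large, and call the result $X'$.
Since $|{}^{<\theta}\kappa|=\kappa$, at most $\kappa$ points have been removed.
For each $s\in{}^{<\theta}\kappa$, the set $\{f_\alpha:\alpha\in X'[s]\}$ has at most one $\lex$-least element.
So there is $\gamma\in X'$ such that $f_\gamma$ is not the least element of any of these sets.

It follows that for each $\xi<\theta$ there is $\beta\in X'[f_\gamma\restrict\xi]$ with $f_\beta\lex f_\gamma$, and then $\Delta(\beta,\gamma)\geq\xi$.
Hence we may choose $D\subset\theta$ of size $\nu$ and $\beta_d\in X'$ for $d\in D$, so that $f_{\beta_d}\lex f_\gamma$ and $\Delta(\beta_d,\gamma)=d$.
As $\theta$ is regular, $D\subset\xi$ for some $\xi<\theta$.
Put $Z=X[f_\gamma\restrict\xi]$ and $X_d=X[f_{\beta_d}\restrict(d+1)]$.
These sets are large because $\gamma$ and $\beta_d$ belong to $X'$, and they are as required.
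\end{proof}

Now let $\kappa$ be regular.
We recall the function $\rho_1$ from \cite{T87} and \cite{walks}, and prove the one property of it that we need.

\begin{Def}\label{def:rho}
For each nonzero limit $\beta<\kappa^+$ fix a club $C_\beta\subset\beta$ of order type at most $\kappa$, and let $C_{\gamma+1}=\{\gamma\}$ for $\gamma<\kappa^+$.
Define $\rho_1(\alpha,\beta)$ for $\alpha\leq\beta<\kappa^+$ by recursion on $\beta$.
Let $\rho_1(\alpha,\alpha)=0$, and for $\alpha<\beta$ let
\[
\rho_1(\alpha,\beta)=\max\bigl\{\otp(C_\beta\cap\alpha),\ \rho_1(\alpha,\min(C_\beta\setminus\alpha))\bigr\}.
\]
\end{Def}

For $\alpha<\beta$ the set $C_\beta\cap\alpha$ is a proper initial segment of $C_\beta$.
So all values of $\rho_1$ are less than $\kappa$.

\begin{Lemma}\label{lem:rho}
Suppose that $\delta\leq\beta<\kappa^+$ and $\cf(\delta)=\kappa$.
Then $\rho_1(\cdot,\delta)$ tends to $\kappa$ along $\delta$, and $\rho_1(\alpha,\beta)=\rho_1(\alpha,\delta)$ for almost all $\alpha<\delta$.
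\end{Lemma}

\begin{proof}
The first statement holds because $\otp(C_\delta)=\kappa$ and $\rho_1(\alpha,\delta)\geq\otp(C_\delta\cap\alpha)$.
We prove the second by induction on $\beta$, the case $\beta=\delta$ being trivial.
If $\beta>\delta$, then $C_\beta\cap\delta$ has order type less than $\kappa$, so it is bounded in $\delta$.
Let $\beta'=\min(C_\beta\setminus\delta)$, so that $\delta\leq\beta'<\beta$.
For almost all $\alpha<\delta$,
\[
\rho_1(\alpha,\beta)=\max\{\otp(C_\beta\cap\delta),\rho_1(\alpha,\beta')\}
=\max\{\otp(C_\beta\cap\delta),\rho_1(\alpha,\delta)\}=\rho_1(\alpha,\delta),
\]
by the induction hypothesis and the first statement.
\end{proof}

\section{Graphs with no homogeneous set of order type $\kappa+\omega$}\label{sec:graph}
In this section $\mu$ is an infinite cardinal and $\kappa=\mu^+=2^\mu$.
So $\log_\kappa(\kappa^+)=\kappa$, and $\langle f_\alpha:\alpha<\kappa^+\rangle$ is an arbitrary sequence of distinct members of ${}^{\kappa}\kappa$.

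\begin{Def}\label{def:P}
Let $P$ be the set of all functions $p$ such that $\dom(p)$ is a subset of $\kappa$ of size $\mu$ and the values of $p$ lie in ${}^{<\kappa}\kappa\times\kappa$.
\end{Def}

The first coordinate of a value serves as a guess.
The second coordinate is needed only to produce colorings with many colors.

\begin{Lemma}\label{lem:guess}
There are functions $h_\eta:\kappa\rightarrow{}^{<\kappa}\kappa\times\kappa$ for $\eta<\kappa$, and ordinals $\eta(p)<\kappa$ for $p\in P$, such that whenever $p\in P$ and $\eta(p)\leq\eta<\kappa$, there is $d\in\dom(p)$ with $h_\eta(d)=p(d)$.
\end{Lemma}

\begin{proof}
Since $\kappa^\mu=\kappa$, there is a bijection $p\mapsto\eta(p)$ from $P$ to $\kappa$.
Given $\eta<\kappa$, list $\{p\in P:\eta(p)\leq\eta\}$ as $\langle p_i:i<\mu\rangle$, allowing repetitions.
Each $\dom(p_i)$ has size $\mu$, so we can recursively choose $d_i\in\dom(p_i)\setminus\{d_j:j<i\}$.
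Set $h_\eta(d_i)=p_i(d_i)$ for $i<\mu$, and define $h_\eta$ arbitrarily elsewhere.
\end{proof}

Fix such $h_\eta$ and $\eta(p)$.
Our graphs depend on two more parameters, which will be chosen in Section \ref{sec:bounding}.

\begin{Def}\label{def:K}
Let $G:\kappa\rightarrow\kappa$ and $\ell:[\kappa^+]^2\rightarrow\kappa$.
For $\alpha<\beta<\kappa^+$ write
\[
h_{G(\rho_1(\alpha,\beta))}(\Delta(\alpha,\beta))=\langle t(\alpha,\beta),\,k(\alpha,\beta)\rangle.
\]
The set $K(G,\ell)$ consists of the pairs $\{\alpha,\beta\}$ with $\alpha<\beta<\kappa^+$ such that:
\begin{enumerate}
\item[(K1)] $f_\beta\lex f_\alpha$;
\item[(K2)] $\Delta(\alpha,\beta)<\rho_1(\alpha,\beta)$;
\item[(K3)] $t(\alpha,\beta)\subset f_\beta$;
\item[(K4)] $\dom(t(\alpha,\beta))\geq\ell(\alpha,\beta)$.
\end{enumerate}
\end{Def}

Condition (K3) says that the guess is correct, and (K4) says that it is long.

\begin{Def}\label{def:divergent}
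A function $\ell:[\kappa^+]^2\rightarrow\kappa$ is \emph{divergent} if for every $L$-homogeneous set $A$ of order type $\kappa$ and every $\beta$ with $\sup A\leq\beta<\kappa^+$, the function $\ell(\cdot,\beta)$ tends to $\kappa$ along $A$.
\end{Def}

\begin{Theorem}\label{thm:small}
Let $G:\kappa\rightarrow\kappa$ be arbitrary, let $\ell$ be divergent, and put $K=K(G,\ell)$.
Then:
\begin{enumerate}
\item no $K$-homogeneous set has order type $\kappa+\omega$;
\item $K=\bigcup_{i<\mu}K_i$, where no $K_i$ has a homogeneous set of order type $\kappa+2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Note that $K\subset L$ by (K1).
Both parts rest on the following claim.

\begin{Claim}\label{claim:levels}
Suppose that $\otp(A)=\kappa$, that $\sup A\leq\beta<\gamma$, and that $A\cup\{\beta,\gamma\}$ is $K$-homogeneous.
Then for almost all $\alpha\in A$,
\[
\rho_1(\alpha,\beta)=\rho_1(\alpha,\gamma)\quad\text{and}\quad\Delta(\alpha,\beta)\neq\Delta(\alpha,\gamma).
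\]
\end{Claim}

\begin{proof}
By Lemma \ref{lem:rho} with $\delta=\sup A$, and by the divergence of $\ell$, almost all $\alpha\in A$ satisfy $\rho_1(\alpha,\beta)=\rho_1(\alpha,\gamma)$ and $\ell(\alpha,\beta)>\Delta(\beta,\gamma)$.
Suppose that $\Delta(\alpha,\beta)=\Delta(\alpha,\gamma)$ for such an $\alpha$.
Then $t(\alpha,\beta)=t(\alpha,\gamma)$.
By (K3) this sequence is an initial segment of both $f_\beta$ and $f_\gamma$.
By (K4) its domain contains $\Delta(\beta,\gamma)$, which is a place where $f_\beta$ and $f_\gamma$ differ.
This is impossible.
\end{proof}

For (1), suppose that $A\cup\{\beta_n:n<\omega\}$ is $K$-homogeneous, where $\otp(A)=\kappa$ and $\sup A\leq\beta_0<\beta_1<\dotsb$.
Let $f_A$ be given by Lemma \ref{lem:converge}.
If $f_A\lex f_{\beta_0}$, then $f_\alpha\lex f_{\beta_0}$ for almost all $\alpha\in A$, contrary to (K1).
Therefore
\[
\dotsb\lex f_{\beta_2}\lex f_{\beta_1}\lex f_{\beta_0}\lexeq f_A.
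\]
For $n\geq1$ let $d_n=\Delta(f_{\beta_n},f_A)$.
The functions extending $f_A\restrict d_{n+1}$ form a $\lex$-convex set.
This set contains $f_{\beta_{n+1}}$ and $f_A$, so it contains $f_{\beta_n}$.
Thus $d_{n+1}\leq d_n$, and there must be $n\geq1$ with $d_{n+1}=d_n$.
For almost all $\alpha\in A$ we have $f_\alpha\restrict(d_n+1)=f_A\restrict(d_n+1)$, and so
\[
\Delta(\alpha,\beta_n)=d_n=\Delta(\alpha,\beta_{n+1}).
\]
This contradicts Claim \ref{claim:levels}.

For (2), fix an injection $j_\eta:\eta\rightarrow\mu$ for each $\eta<\kappa$.
By (K2) we may define
\[
K_i=\bigl\{\{\alpha,\beta\}\in K:\alpha<\beta\text{ and }j_{\rho_1(\alpha,\beta)}(\Delta(\alpha,\beta))=i\bigr\},
\]
and these sets cover $K$.
Suppose that $A\cup\{\beta,\gamma\}$ is $K_i$-homogeneous, where $\otp(A)=\kappa$ and $\sup A\leq\beta<\gamma$.
Take $\alpha\in A$ as in Claim \ref{claim:levels}, and let $\eta=\rho_1(\alpha,\beta)=\rho_1(\alpha,\gamma)$.
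Then $j_\eta$ sends the distinct ordinals $\Delta(\alpha,\beta)$ and $\Delta(\alpha,\gamma)$ to $i$, a contradiction.
\end{proof}

\section{Negative partition relations from either value of the bounding number}\label{sec:bounding}
Until Theorem \ref{thm:coloring} we continue to assume that $\kappa=\mu^+=2^\mu$.

\begin{Def}\label{def:full}
We say that $K(G,\ell)$ is \emph{full} if for every large $X$ and every $\nu<\kappa$ there are $\alpha<\beta$ in $X$ with $\{\alpha,\beta\}\in K(G,\ell)$ and $k(\alpha,\beta)=\nu$.
\end{Def}

Our task is to choose $\langle f_\alpha:\alpha<\kappa^+\rangle$, $G$, and a divergent $\ell$ so that $K(G,\ell)$ is full.
When $\bb_\kappa=\kappa^+$, we let $\ell$ depend on the composition $f_\beta\circ f_\alpha$.
Along an $L$-homogeneous set of order type $\kappa$ each value $f_\alpha(\xi)$ is eventually constant, and this makes $\ell$ divergent.
On a large set some value $f_\alpha(\xi)$ is unbounded, and this allows us to keep $\ell$ small.

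\begin{Lemma}\label{lem:smallb}
Suppose that $\bb_\kappa=\kappa^+$.
Then there are distinct functions $f_\alpha\in{}^{\kappa}\kappa$ for $\alpha<\kappa^+$, and a divergent $\ell$, such that $K(\mathrm{id},\ell)$ is full.
\end{Lemma}

\begin{proof}
Let $\{g_\alpha:\alpha<\kappa^+\}\subset{}^{\kappa}\kappa$ be unbounded under $<^*$.
Recursively choose strictly increasing functions $f_\alpha\in{}^{\kappa}\kappa$ so that $g_\alpha<^*f_\alpha$, and $f_\gamma<^*f_\alpha$ for all $\gamma<\alpha$.
For every large $Y$ the family $\{f_\beta:\beta\in Y\}$ is then unbounded, so it has no pointwise bound.
That is:
\begin{itemize}
\item[$(*)$] for every large $Y$ there is $\zeta<\kappa$ such that $\{f_\beta(\zeta):\beta\in Y\}$ is unbounded in $\kappa$.
\end{itemize}
For $\alpha<\beta<\kappa^+$ define
\[
\ell(\alpha,\beta)=\min\bigl\{\xi<\kappa:\rho_1(\alpha,\beta)\leq f_\beta(f_\alpha(\xi))\bigr\}.
\]
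The minimum exists because $f_\beta\circ f_\alpha$ is strictly increasing.

We first check that $\ell$ is divergent.
Let $A$ be $L$-homogeneous of order type $\kappa$, let $\beta\geq\sup A$, and let $\xi<\kappa$.
By Lemmas \ref{lem:converge} and \ref{lem:rho}, almost all $\alpha\in A$ satisfy $f_\alpha(\xi)=f_A(\xi)$ and $\rho_1(\alpha,\beta)>f_\beta(f_A(\xi))$.
As $f_\beta\circ f_\alpha$ is increasing, $\ell(\alpha,\beta)>\xi$ for all these $\alpha$.

To prove fullness, fix a large $X$ and $\nu<\kappa$.
Let $D$, $Z$, and $\langle X_d:d\in D\rangle$ be given by Lemma \ref{lem:comb}, with $|D|=\mu$.
Apply $(*)$ to $Z\setminus\epsilon$ for each $\epsilon<\kappa^+$.
A single ordinal $\xi<\kappa$ is a witness for unboundedly many $\epsilon$, and hence for all $\epsilon$.
So we can choose a strictly increasing sequence $\langle\alpha_i:i<\kappa\rangle$ in $Z$ with $f_{\alpha_i}(\xi)\geq i$.
Put $A=\{\alpha_i:i<\kappa\}$ and $\delta=\sup A$.
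Then $\cf(\delta)=\kappa$, and $\alpha\mapsto f_\alpha(\xi)$ tends to $\kappa$ along $A$.

Fix $d\in D$.
The set ${}^{\xi}\kappa\times\delta$ has size $\kappa$.
So by Lemma \ref{lem:rho} there are a large $Y_d\subset X_d\setminus\delta$, a sequence $s_d\in{}^{\xi}\kappa$, and an ordinal $\epsilon_d<\delta$ such that for every $\beta\in Y_d$:
\begin{enumerate}
\item $f_\beta\restrict\xi=s_d$;
\item $\rho_1(\alpha,\beta)=\rho_1(\alpha,\delta)$ whenever $\epsilon_d\leq\alpha<\delta$.
\end{enumerate}
Using $(*)$ once more, fix $\zeta_d<\kappa$ such that $\{f_\beta(\zeta_d):\beta\in Y_d\}$ is unbounded in $\kappa$.

Define $p\in P$ with domain $D$ by $p(d)=\langle s_d,\nu\rangle$.
Since $|D|<\kappa$, almost all $\alpha\in A$ satisfy:
\begin{enumerate}
\item[(3)] $\rho_1(\alpha,\delta)\geq\eta(p)$;
\item[(4)] $\alpha\geq\epsilon_d$, $f_\alpha(\xi)\geq\zeta_d$, and $\rho_1(\alpha,\delta)>d$, for every $d\in D$.
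\end{enumerate}
Fix such an $\alpha$ and let $\eta=\rho_1(\alpha,\delta)$.
By (3) and Lemma \ref{lem:guess}, there is $d\in D$ with $h_\eta(d)=\langle s_d,\nu\rangle$.
Now choose $\beta\in Y_d$ with $f_\beta(\zeta_d)\geq\eta$.

We have $\alpha<\delta\leq\beta$, $\alpha\in Z$, and $\beta\in X_d$.
So (K1) holds and $\Delta(\alpha,\beta)=d$.
By (2) and (4), $\rho_1(\alpha,\beta)=\eta>d$, which is (K2).
It follows that $t(\alpha,\beta)=s_d$ and $k(\alpha,\beta)=\nu$, and (1) gives (K3).
Finally,
\[
f_\beta(f_\alpha(\xi))\geq f_\beta(\zeta_d)\geq\eta=\rho_1(\alpha,\beta).
\]
Hence $\ell(\alpha,\beta)\leq\xi=\dom(s_d)$, which is (K4).
\end{proof}

When $\bb_\kappa>\kappa^+$ we take $\ell=\rho_1$, which is divergent by Lemma \ref{lem:rho}.
The guesses must now be longer, and we compensate by making $G$ grow quickly.
Any sequence $\langle f_\alpha:\alpha<\kappa^+\rangle$ of distinct members of ${}^{\kappa}\kappa$ will do.

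\begin{Def}\label{def:fast}
Let $Q$ be the set of pairs $\langle q,\nu\rangle$ such that $\nu<\kappa$ and $q$ is a function into $\kappa^+$ whose domain is a subset of $\kappa$ of size $\mu$.
For $\langle q,\nu\rangle\in Q$ and $\xi<\kappa$, define $p_{q,\nu,\xi}\in P$ by
\[
p_{q,\nu,\xi}(d)=\langle f_{q(d)}\restrict\xi,\,\nu\rangle\qquad(d\in\dom(q)),
\]
and put $G_{q,\nu}(\xi)=\eta(p_{q,\nu,\xi})$.
A function $G\in{}^{\kappa}\kappa$ is \emph{fast} if $G_{q,\nu}<^*G$ for all $\langle q,\nu\rangle\in Q$.
\end{Def}

\begin{Lemma}\label{lem:largeb}
If $\bb_\kappa>\kappa^+$, then there is a fast function.
If $G$ is any fast function, then $K(G,\rho_1)$ is full.
\end{Lemma}

\begin{proof}
By Hausdorff's formula, $|Q|=(\kappa^+)^\mu=\kappa^\mu\cdot\kappa^+=\kappa^+$.
This gives the first statement.

Let $G$ be fast, let $X$ be large, and let $\nu<\kappa$.
Let $D$, $Z$, and $\langle X_d:d\in D\rangle$ be given by Lemma \ref{lem:comb}, with $|D|=\mu$.
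Take any $A\subset Z$ of order type $\kappa$, and put $\delta=\sup A$.
For each $d\in D$ choose $q(d)\in X_d\setminus\delta$.
Then $\langle q,\nu\rangle\in Q$.
By Lemma \ref{lem:rho}, and because $|D|<\kappa$ and $G_{q,\nu}<^*G$, there is $\alpha\in A$ such that the ordinal $\xi=\rho_1(\alpha,\delta)$ satisfies:
\begin{enumerate}
\item $\rho_1(\alpha,q(d))=\xi>d$ for every $d\in D$;
\item $G(\xi)\geq G_{q,\nu}(\xi)=\eta(p_{q,\nu,\xi})$.
\end{enumerate}
By (2) and Lemma \ref{lem:guess}, there is $d\in D$ with $h_{G(\xi)}(d)=\langle f_{q(d)}\restrict\xi,\nu\rangle$.
Let $\beta=q(d)$.
Then $\alpha<\beta$, (K1) holds, and $\Delta(\alpha,\beta)=d$.
By (1), $\rho_1(\alpha,\beta)=\xi>d$, which is (K2).
Therefore $t(\alpha,\beta)=f_\beta\restrict\rho_1(\alpha,\beta)$ and $k(\alpha,\beta)=\nu$.
This gives (K3) and (K4).
\end{proof}

We now drop the assumption $2^\mu=\kappa$ and put the pieces together.

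\begin{Theorem}\label{thm:coloring}
Let $\mu$ be an infinite cardinal and let $\kappa=\mu^+$.
There are $K\subset[\kappa^+]^2$ and $c:K\rightarrow\kappa^+$ such that:
\begin{enumerate}
\item for every $X\subset\kappa^+$ of size $\kappa^+$, $c$ maps $K\cap[X]^2$ onto $\kappa^+$;
\item no $K$-homogeneous set has order type $\kappa+\omega$;
\item $K=\bigcup_{i<\mu}K_i$, where no $K_i$ has a homogeneous set of order type $\kappa+2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Suppose first that $2^\mu=\kappa$.
Either Lemma \ref{lem:smallb} or Lemma \ref{lem:largeb} applies, and it provides a full $K=K(G,\ell)$ with $\ell$ divergent.
Theorem \ref{thm:small} gives (2) and (3).
For $0<\beta<\kappa^+$ fix a surjection $\pi_\beta:\kappa\rightarrow\beta$, and for $\{\alpha,\beta\}\in K$ with $\alpha<\beta$ let $c(\alpha,\beta)=\pi_\beta(k(\alpha,\beta))$.
Given a large $X$ and $\tau<\kappa^+$, there is $\nu<\kappa$ such that $X'=\{\beta\in X:\beta>\tau\text{ and }\pi_\beta(\nu)=\tau\}$ is large.
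By fullness some pair in $K\cap[X']^2$ has $k$-value $\nu$, and $c$ sends this pair to $\tau$.
This proves (1).

Suppose next that $2^\mu>\kappa$, so that $\theta=\log_\kappa(\kappa^+)\leq\mu$.
Let $K$ be the set $L$ of Definition \ref{def:L}.
By Lemma \ref{lem:converge}, no $K$-homogeneous set has order type $\kappa$.
So (2) holds, and (3) holds with every $K_i$ equal to $K$.
By Lemma \ref{lem:comb}, every large $X$ has large subsets $Z$ and $Y$ such that $\{\alpha,\beta\}\in K$ whenever $\alpha\in Z$, $\beta\in Y$, and $\alpha<\beta$.
In particular $K\cap[X]^2$ is nonempty.
To obtain all of (1), we use the rectangular colorings of Shelah and Moore, for which a uniform proof is given by Rinot and Todorcevic~\cite{RiT}: for each regular $\kappa$ there is $r:[\kappa^+]^2\rightarrow\kappa^+$ such that for all large $Z$ and $Y$,
\[
\{r(\alpha,\beta):\alpha\in Z,\ \beta\in Y,\ \alpha<\beta\}=\kappa^+.
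\]
Then $c=r\restrict K$ satisfies (1).
\end{proof}

\begin{Theorem}\label{thm:main}
Let $\mu$ be an infinite cardinal and let $\kappa=\mu^+$.
Then
\[
\kappa^+\not\rightarrow(\kappa^+,\kappa+\omega)^2
\qquad\text{and}\qquad
\kappa^+\not\rightarrow(\kappa^+,(\kappa+2)_\mu)^2.
\]
In particular, $\omega_2\not\rightarrow(\omega_2,\omega_1+\omega)^2$ and $\omega_2\not\rightarrow(\omega_2,(\omega_1+2)_\omega)^2$.
\end{Theorem}

\begin{proof}
Take $K$ and $\langle K_i:i<\mu\rangle$ from Theorem \ref{thm:coloring}, and let $J=[\kappa^+]^2\setminus K$.
Every large set contains a pair from $K$, so no $J$-homogeneous set has order type $\kappa^+$.
Hence the partitions $J\cup K$ and $J\cup\bigcup_{i<\mu}K_i$ witness the two relations.
\end{proof}

This proof only needs $K\cap[X]^2$ to be nonempty, so it does not depend on \cite{RiT}.
We turn to some consequences.
The first is obtained by combining Theorem \ref{thm:main} with \eqref{eq:ER}.

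\begin{Cor}\label{cor:ER}
If $\mu$ is infinite and $2^\mu=\mu^+$, then $\mu^{++}\rightarrow(\mu^{++},(\alpha)_\mu)^2$ holds if and only if $\alpha\leq\mu^++1$.
\end{Cor}

The next one addresses the second part of Question \ref{q:main}.

\begin{Cor}\label{cor:inaccessible}
If $\kappa$ is an uncountable cardinal and $\kappa^+\rightarrow(\kappa^+,\kappa+\omega)^2$, then $\kappa$ is weakly inaccessible and $\kappa^{<\kappa}=\kappa$.
\end{Cor}

\begin{proof}
Let $\theta=\log_\kappa(\kappa^+)$.
By Lemmas \ref{lem:converge} and \ref{lem:comb}, the set $L$ and its complement witness $\kappa^+\not\rightarrow(\kappa^+,\theta^+)^2$.
So $\theta=\kappa$, which means that $\kappa$ is regular and $\kappa^{<\kappa}=\kappa$.
By Theorem \ref{thm:main}, $\kappa$ is not a successor.
\end{proof}

Todorcevic~\cite{T87} proved that for regular $\kappa$ some coloring of $[\kappa^+]^2$ takes all $\kappa^+$ colors on every large set.
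Extending the function $c$ of Theorem \ref{thm:coloring} by the value $0$ outside $K$, we see that for successor $\kappa$ one of the colors can be made to occur on much shorter sets.

\begin{Cor}\label{cor:square}
For every infinite successor cardinal $\kappa$ there is $c:[\kappa^+]^2\rightarrow\kappa^+$ which takes every value on the pairs of each set of size $\kappa^+$, and takes the value $0$ on the pairs of each set of order type $\kappa+\omega$.
\end{Cor}

The graph of Lemma \ref{lem:largeb} also shows what goes wrong if one tries to remove the counterexamples by iterated forcing.

\begin{Cor}\label{cor:indestructible}
Suppose that $\kappa=\mu^+=2^\mu$ and that $G$ is fast.
Then $K(G,\rho_1)$ witnesses $\kappa^+\not\rightarrow(\kappa^+,\kappa+\omega)^2$ in every forcing extension that preserves $\kappa^+$ and adds no $\mu$-sequences of ordinals.
\end{Cor}

\begin{proof}
In such an extension $\kappa=\mu^+=2^\mu$ still holds, and the sets $P$ and $Q$ are unchanged.
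So the functions $h_\eta$ still satisfy Lemma \ref{lem:guess}, and $G$ is still fast.
The sets $C_\beta$ are still as in Definition \ref{def:rho}, and Definition \ref{def:K} yields the same graph.
Apply Theorem \ref{thm:small} and Lemma \ref{lem:largeb} in the extension.
\end{proof}

For instance, start with $\CH$ and iterate without adding countable sequences of ordinals or collapsing $\omega_2$.
As soon as some stage adds a member of ${}^{\omega_1}\omega_1$ dominating those of the ground model, there is a counterexample to $\omega_2\rightarrow(\omega_2,\omega_1+\omega)^2$ that no later stage can destroy.

The assumption that $\kappa$ is a successor enters through Lemma \ref{lem:guess}, where fewer than $\kappa$ requirements have to be met at distinct points of sets of one fixed size $\mu<\kappa$.
We have no substitute for this at a limit cardinal.

\begin{Question}\label{q:inaccessible}
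Can a strongly inaccessible cardinal $\kappa$ satisfy $\kappa^+\rightarrow(\kappa^+,\kappa+\omega)^2$?
\end{Question}

Finally, the proof of Theorem \ref{thm:small} shows that only finitely many points can follow the first $\kappa$ points of a homogeneous set, but it does not bound their number.

\begin{Question}\label{q:finite}
Is there a finite $n$ for which $\ZFC$ proves $\omega_3\not\rightarrow(\omega_3,\omega_2+n)^2$?
\end{Question}

\begin{thebibliography}{99}

\bibitem{CGW}
W.~Chen, S.~Garti, and T.~Weinert, \emph{Cardinal characteristics of the continuum and partitions}, Israel J. Math. \textbf{235} (2020), 13--38; arXiv:1801.00238.

\bibitem{EHMR}
P.~Erd\H{o}s, A.~Hajnal, A.~M\'at\'e, and R.~Rado, \emph{Combinatorial set theory: partition relations for cardinals}, North-Holland, Amsterdam, 1984.

\bibitem{ER}
P.~Erd\H{o}s and R.~Rado, \emph{A partition calculus in set theory}, Bull. Amer. Math. Soc. \textbf{62} (1956), 427--489.

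\bibitem{FH}
M.~Foreman and A.~Hajnal, \emph{A partition relation for successors of large cardinals}, Math. Ann. \textbf{325} (2003), 583--623.

\bibitem{Haj}
A.~Hajnal, \emph{Some results and problems on set theory}, Acta Math. Acad. Sci. Hungar. \textbf{11} (1960), 277--298.

\bibitem{HL}
A.~Hajnal and J.~A. Larson, \emph{Partition relations}, Handbook of set theory, Springer, Dordrecht, 2010, pp.~129--213.

\bibitem{KRS}
M.~Kojman, A.~Rinot, and J.~Stepr\=ans, \emph{Ramsey theory over partitions III: Strongly Luzin sets and partition relations}, arXiv:2104.09148.

\bibitem{LS}
R.~Laver and S.~Shelah, \emph{The $\aleph_2$-Souslin hypothesis}, Trans. Amer. Math. Soc. \textbf{264} (1981), 411--417.

\bibitem{Pri}
K.~Prikry, \emph{On a problem of Erd\H{o}s, Hajnal and Rado}, Discrete Math. \textbf{2} (1972), 51--59.

\bibitem{RT}
D.~Raghavan and S.~Todorcevic, \emph{Suslin trees, the bounding number, and partition relations}, Israel J. Math. \textbf{225} (2018), 771--796; arXiv:1602.07901.

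\bibitem{Reb}
J.~Rebholz, \emph{Some consequences of the morass and diamond}, Ann. Math. Logic \textbf{7} (1974/75), 361--385.

\bibitem{RiT}
A.~Rinot and S.~Todorcevic, \emph{Rectangular square-bracket operation for successor of regular cardinals}, Fund. Math. \textbf{220} (2013), 119--128.

\bibitem{Sie}
W.~Sierpi\'nski, \emph{Hypoth\`ese du continu}, Monografje Matematyczne, vol.~4, Warszawa--Lw\'ow, 1934.

\bibitem{T83}
S.~Todorcevic, \emph{Forcing positive partition relations}, Trans. Amer. Math. Soc. \textbf{280} (1983), 703--720.

\bibitem{T87}
S.~Todorcevic, \emph{Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987), 261--294.

\bibitem{T89}
S.~Todorcevic, \emph{Partition problems in topology}, Contemporary Mathematics, vol.~84, American Mathematical Society, Providence, RI, 1989.

\bibitem{walks}
S.~Todorcevic, \emph{Walks on ordinals and their characteristics}, Progress in Mathematics, vol.~263, Birkh\"auser, Basel, 2007.

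\end{thebibliography}
\end{document}
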